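\documentclass[11pt, letterpaper]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,enumerate,url}

\newcounter{results}[section]
\renewcommand{\theresults}{\thesection.\arabic{results}}
\newtheorem{thm}[results]{Theorem}
\newtheorem{cor}[results]{Corollary}
\newtheorem{lem}[results]{Lemma}
\newtheorem{conj}[results]{Conjecture}
\newtheorem{clm}[results]{Claim}

\newcommand{\sci}{\chi_{s}'(G)}
\newcommand{\scil}{\chi_{\ell,s}'(G)}
\newcommand{\scif}{\chi_{f,s}'(G)}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{On the Strong List Chromatic Index of Planar and Other Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\scil$ and $\scif$ denote the list and fractional versions of the strong chromatic index. We prove that $\scil=(1+o(1))\scif$ as the maximum degree $\Delta$ grows, for graphs and multigraphs in any proper minor-closed class, and more generally in any class with strongly sublinear separators. It follows that planar graphs satisfy $\scil\le(4+o(1))\Delta$, where the constant $4$ is best possible, and that $K_t$-minor-free graphs satisfy $\scil\le(2t-2+o(1))\Delta$. We also show that a planar graph with maximum degree $\Delta\ge3$ and girth at least $8\Delta+54$ has $\scil\le2\Delta-1$. This answers for every $\Delta$ a question of Borodin and Ivanova, which DeOrsey et al.\ answered for $\Delta=3$. The proofs use sunflowers, the Local Lemma, the Combinatorial Nullstellensatz and Schur polynomials, and need no computer.
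\end{abstract}

\section{Introduction}

Two edges of a graph \emph{conflict} if they share an endpoint or are joined by an edge. A \emph{strong edge-coloring} gives distinct colors to conflicting edges, so its color classes are induced matchings. The \emph{strong chromatic index} $\sci$ is the fewest colors in such a coloring. The \emph{strong list chromatic index} $\scil$ is the least $N$ such that a strong edge-coloring can be chosen from any lists of size $N$ on the edges. The \emph{fractional strong chromatic index} $\scif$ is the least $q$ for which some random induced matching contains each edge with probability at least $1/q$. Writing $\Delta$ for the maximum degree, we have
\[
\Delta\le\scif\le\sci\le\scil .
\]
The subject grew out of the following conjecture.

\begin{conj}[Erd\H{o}s and Ne\v{s}et\v{r}il \cite{EN}]\label{conj:EN}
Every graph $G$ satisfies $\sci\le\frac54\Delta^2$.
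\end{conj}

For large $\Delta$, Wang \cite{Wang} recently obtained the bound $1.3332\Delta^2$, and Luo, Yu and Zhou \cite{LYZ} obtained $(1+o(1))\Delta^2$ for bipartite graphs. We make no progress on Conjecture~\ref{conj:EN} itself. Our subject is sparse graphs, for which all three parameters are linear in $\Delta$. The basic result here concerns planar graphs.

\begin{thm}[Faudree, Gy\'arf\'as, Schelp and Tuza \cite{FGST}]\label{thm:fgst}
If $G$ is planar, then $\sci\le4\Delta+4$. For every $\Delta\ge2$, some planar graph has $\sci=4\Delta-4$.
\end{thm}

The upper bound is proved by splitting $E(G)$ into $\Delta+1$ matchings, contracting each matching, and applying the Four Color Theorem with a separate palette for each. This argument does not survive the passage to lists. Separate palettes are no longer available, and planar graphs need not be $4$-choosable. They need not even be $(4m+\lfloor(2m-1)/9\rfloor,m)$-choosable, however large $m$ is \cite{Zhu}. The list bounds that we know for planar graphs come from greedy coloring and discharging (see \cite{RW} and the survey \cite{Cranston}), and they do not reach the constant $4$.

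The same contraction argument applies in other minor-closed classes. Cames van Batenburg, de Joannis de Verclos, Kang and Pirot \cite{CJKP} observed that, for $K_t$-minor-free graphs, the problem of bounding $\sci$ lies between Hadwiger's problem and its fractional relaxation.

Our main theorem shows that in all of these classes the three parameters agree asymptotically, graph by graph. Say that a class $\cG$ of simple graphs has \emph{small separators} if it is closed under subgraphs and there are $c,\beta>0$ such that every $n$-vertex member has a set of at most $cn^{1-\beta}$ vertices whose removal leaves components with at most $2n/3$ vertices. Planar graphs have this property \cite{LT}, and so does every proper minor-closed class \cite{AST}.

\begin{thm}\label{thm:main}
For every class $\cG$ with small separators there are $C,\gamma>0$ with the following property. If $G$ is a loopless multigraph with maximum degree $\Delta\ge1$ whose underlying simple graph is in $\cG$, then
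\[
\scil\le(1+C\Delta^{-\gamma})\,\scif .
\]
\end{thm}

This is an analogue for strong edge-coloring of Kahn's theorem \cite{Kahn} that the list chromatic index of a multigraph is asymptotically its fractional chromatic index. Kahn's method has been used to list color the squares of planar and embedded graphs \cite{HHMR,AEH}. Our proof does not use that method.

Theorem~\ref{thm:main} turns every upper bound on $\sci$ or $\scif$ in such a class into a list bound with the same leading term. For instance, by \cite{HLSS}, planar graphs of girth at least $6$ have $\scil\le(3+o(1))\Delta$. For a minor-closed class it identifies the best leading constant.

\begin{cor}\label{cor:minor}
Let $\cG$ be a proper minor-closed class, and let $f$ be the supremum of the fractional chromatic numbers of its members. Every $G\in\cG$ satisfies $\scil\le(f+o(1))\Delta$. If $\cG$ is closed under adding pendant edges, then $f$ cannot be replaced by a smaller constant, even for $\sci$. In particular, the following hold.
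\begin{enumerate}[(1)]\setlength{\itemsep}{0em}
\item If $G$ is planar, then $\scil\le(4+o(1))\Delta$, and the constant $4$ is best possible.
\item If $G$ has no $K_t$ minor, where $t\ge 2$, then $\scil\le(2t-2+o(1))\Delta$. For multigraphs, the bound $(3t-3+o(1))\Delta$ holds.
\end{enumerate}
\end{cor}

Thus, for large $\Delta$, the problem of \cite{CJKP} for simple graphs is asymptotically equivalent to the fractional form of Hadwiger's problem.

For very sparse graphs one can hope for exact results. Two adjacent vertices of degree $\Delta$ force $\sci\ge2\Delta-1$. Borodin and Ivanova \cite{BI} showed that $2\Delta-1$ colors suffice for planar graphs of large enough girth. The girth requirement was lowered by Chang, Montassier, P\^echer and Raspaud \cite{CMPR}, and then as follows.

\begin{thm}[Wang and Zhao \cite{WZ}]\label{thm:wz}
If $G$ is planar with maximum degree $\Delta\ge4$ and girth at least $10\Delta-4$, then $\sci\le2\Delta-1$.
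\end{thm}

These proofs use walks in odd graphs and depend on all edges having the same palette. Borodin and Ivanova asked whether some sparsity condition gives $\scil\le2\Delta-1$ for planar graphs. The subcubic case was settled with the Combinatorial Nullstellensatz, the required coefficient being found by computer.

\begin{thm}[DeOrsey et al.\ \cite{DeO}]\label{thm:deo}
If $G$ is a subcubic planar graph with girth at least $41$, then $\scil\le5$.
\end{thm}

We answer the question for every $\Delta$.

\begin{thm}\label{thm:girth}
Let $\Delta\ge3$, and let $G$ be a graph with maximum degree at most $\Delta$.
\begin{enumerate}[(1)]\setlength{\itemsep}{0em}
\item If $G$ has girth at least $2\Delta+8$ and $\mad(G)<2+\frac1{2\Delta+13}$, then $\scil\le2\Delta-1$.
\item If $G$ is planar and has girth at least $8\Delta+54$, then $\scil\le2\Delta-1$.
\end{enumerate}
\end{thm}

For $\Delta\ge30$, the second item improves Theorem~\ref{thm:wz} even for ordinary colorings. For $\Delta=3$, Theorem~\ref{thm:deo} has the better constant. We do not claim that the coefficient $8$ is optimal, but the girth must grow linearly with $\Delta$. Indeed, attach $\Delta-2$ pendant edges to each vertex of a cycle of length $2\Delta-3$. This graph has $(2\Delta-3)(\Delta-1)$ edges and no induced matching with more than $\Delta-2$ edges, so it needs more than $2\Delta-1$ colors.

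We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:minor} in Section~\ref{sec:sep}, and Theorem~\ref{thm:girth} in Section~\ref{sec:girth}. The two sections are independent.

\subsection{Preliminaries and Notation}

All graphs are finite, and they are simple unless called multigraphs. The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a subgraph of $G$. By Euler's Formula, a planar graph with girth at least $g$ has $\mad(G)<2+\frac4{g-2}$.

A class with small separators has polynomial expansion \cite{DN}, and in particular bounded degeneracy. So there is a constant $k$ such that each member has an orientation with all out-degrees at most $k$.

A \emph{sunflower} is a family of sets in which any two have the same intersection, called the \emph{kernel}. We use the following standard results; see \cite{AS} for the first two.

\begin{lem}[Local Lemma]\label{lem:lll}
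Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ others. If $4p(d+1)\le1$, then with positive probability none of them occurs.
\end{lem}

\begin{lem}[Chernoff bound]\label{lem:chernoff}
If $W$ is a sum of independent random variables with values in $[0,b]$, and $W$ has mean $\mu$, then $\Pr(W\le\mu-t)\le\exp(-t^2/(2b\mu))$ for all $t\ge0$.
\end{lem}

\begin{lem}[Erd\H{o}s and Rado \cite{ER}]\label{lem:sunflower}
Any family of more than $s!\,p^s$ distinct sets of size $s$ contains a sunflower with $p$ members.
\end{lem}

\begin{thm}[Combinatorial Nullstellensatz \cite{Alon}]\label{thm:cn}
Let $P$ be a polynomial over $\mathbb Q$. Suppose that some monomial of top degree in $P$ has a nonzero coefficient and has all exponents less than $N$. If each variable is given a list of $N$ rational numbers, then $P$ is nonzero at some point chosen from the lists.
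\end{thm}

\section{Strong List Edge-Coloring of Graphs with Small Separators}\label{sec:sep}

In this section we prove Theorem~\ref{thm:main}. We orient the edges and let each color select a random set of \emph{available} edges, in such a way that available edges with different heads never conflict. It then remains to match the edges entering each vertex to distinct colors, which we do with Hall's Theorem.

Two things are needed to make this work. First, the random choices must be local, although an optimal fractional coloring is a global object. This is where separators are used. Second, an induced matching offers just one edge at a vertex, which is too few for concentration. We use sunflowers to replace that edge by many interchangeable ones.

Fix $\cG$, and let $k\ge1$ bound the out-degrees as above. Put
\[
\kappa=2k+1,\qquad \gamma=\frac1{(\kappa+1)(\kappa+6)},\qquad \theta=\Delta^{-\gamma}.
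\]
Implied constants depend only on $\cG$. We may assume that $\Delta$ is large, since the remaining cases follow from $\scil\le2\Delta^2$ by increasing $C$.

\subsection{Random Partitions}

The first lemma is a quantitative form of a known passage from separators to weighted decompositions; compare Dvo\v{r}\'ak \cite{Dvorak} and Elek \cite{Elek}. Its last step is the usual ball-growing argument.

\begin{lem}\label{lem:X}
There is a random set $X\subseteq V(G)$ such that $\Pr(v\in X)\le\theta$ for every vertex $v$, and every component of $G-X$ has diameter at most $\rho$, where $\rho=O(\theta^{-2}\log\Delta)$.
\end{lem}

\begin{proof}
By the minimax theorem, it is enough to find, for each positive weight function $w$ on $V=V(G)$, a set $X$ with $w(X)\le\theta w(V)$ that has the diameter property. Let $\eta=\theta/4$, $b=\Delta/\eta$ and $q=\lceil1/\eta\rceil$. We delete four sets, each of weight at most $\eta w(V)$.

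First delete every vertex $v$ that has a neighbor of weight at least $bw(v)$. These vertices have total weight at most $(\Delta/b)w(V)=\eta w(V)$.

Call $\lfloor\log_bw(v)\rfloor$ the level of $v$. Second, delete the lightest of the $q$ sets obtained by grouping the vertices by level modulo $q$. The levels of adjacent surviving vertices differ by at most $1$. So within each remaining component, any two weights differ by a factor of at most $b^q$.

Third, given $S\ge1$, remove separators repeatedly until all components have at most $S$ vertices. When a component with $m>S$ vertices is split, charge $cm^{-\beta}$ to each of its vertices. The sizes of the components that charge a given vertex decrease geometrically, so each vertex receives $O(S^{-\beta})$ in total. Hence we remove an $O(S^{-\beta})$ fraction of the vertices of each component left by the second step. For a suitable $S=O((b^q/\eta)^{1/\beta})$, this is at most an $\eta$ fraction of its weight.

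Fourth, take a vertex $v$ of what remains. Let $r\ge0$ be least such that, in the remaining graph, the vertices at distance $r+1$ from $v$ weigh at most $\eta$ times the ball of radius $r$. Delete those vertices, set the ball aside, and repeat. The ball has weight at least $(1+\eta)^rw(v)$ and at most $Sb^qw(v)$. Therefore $r=O(\eta^{-1}q\log b)=O(\theta^{-2}\log\Delta)$. The balls set aside are the components of $G-X$.
\end{proof}

Distant parts of $X$ may be strongly dependent. We remove this dependence by correlated sampling, as in Kleinberg and Tardos \cite{KT}. For $K\subseteq V(G)$, let $p(K)$ be the probability that $K$ is the vertex set of a component of $G-X$. Call $K$ a \emph{piece} if $p(K)>0$. Each vertex lies in some piece, and each piece has diameter at most $\rho$. Give each piece $K$ an independent exponential clock of rate $p(K)$. The \emph{label} of a vertex is the piece containing it whose clock rings first.

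\begin{lem}\label{lem:label}
If $F$ is a connected set of at most $\kappa$ vertices, then with probability at least $1-2\kappa^2\theta$ all vertices of $F$ have the same label.
\end{lem}

\begin{proof}
It suffices that the first piece to ring among those meeting $F$ contains $F$. This has probability
\[
\sum_{K\supseteq F}p(K)\Big/\sum_{K\cap F\ne\emptyset}p(K).
\]
The numerator is $\Pr(F\cap X=\emptyset)\ge1-\kappa\theta$. The denominator is the expected number of components of $G-X$ that meet $F$, which is at most $1+\kappa\Pr(F\cap X\ne\emptyset)\le1+\kappa^2\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Write $\chi=\scif$ and $C_0=2\kappa^2+3\kappa+1$. Give each edge $e$ a list $L(e)$ of at least $(1+3C_0\theta)\chi$ colors. We show that $G$ has a strong edge-coloring from these lists. Since $\chi\ge\Delta$, this proves the theorem.

Orient the underlying simple graph with out-degrees at most $k$, and orient parallel edges alike. Let $\Out(x)$ be the set of out-neighbors of $x$. For an edge $e$ with tail $y$ and head $v$, let
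\[
F(e)=\{y\}\cup\Out(y)\cup\Out(v).
\]
This is a connected set of at most $\kappa$ vertices that contains $y$ and $v$. Distinct edges $e$ and $e'$ conflict if and only if one of them has an endpoint in the set $F(\cdot)$ of the other.

\medskip\noindent\emph{The random choices.}
Subsets of induced matchings are induced matchings, so there is a random induced matching $M$ with $\Pr(e\in M)=1/\chi$ exactly, for every edge $e$. For each color $c$, make the following choices, all independently.
\begin{enumerate}[(a)]\setlength{\itemsep}{0em}
\item Choose clocks for the pieces, and hence a label for each vertex.
\item For each piece $K$, choose a copy $M_K$ of $M$.
\item Give each vertex one of the \emph{marks} head, tail and idle, with probability $\theta$ each. With the remaining probability $1-3\theta$, leave it unmarked.
\end{enumerate}
Each vertex now receives a \emph{status} in the color $c$. The status of a marked vertex is its mark. An unmarked vertex with label $K$ has status head or tail if it is the head or tail of an edge of $M_K$, and has status idle otherwise.

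An edge $e$ \emph{requires} its head to have status head, its tail to have status tail, and every other vertex of $F(e)$ to be idle. If all of this holds, then $e$ is \emph{available} in $c$.

\begin{clm}\label{clm:avail}
Two edges that are available in the same color and have different heads do not conflict.
\end{clm}

\begin{proof}
Suppose that $e$ and $e'$ are such edges and that $e'$ has an endpoint in $F(e)$. The only vertices of $F(e)$ that are not idle are the head and tail of $e$. As the heads differ, $e$ and $e'$ have the same tail $y$. But then the head of $e'$ lies in $\Out(y)\subseteq F(e)$ and is not an endpoint of $e$. So it is idle, a contradiction.
\end{proof}

\noindent\emph{Groups.}
Let $\ell=\lceil\theta^{-\kappa-5}\rceil$ and $h=\ell\cdot\kappa\cdot\kappa!\,(\ell+\kappa)^{\kappa}$. A \emph{group} is a set $S$ of $\ell$ edges with a common head, together with a \emph{kernel} $Z$, of one of two kinds.
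\begin{enumerate}[(i)]\setlength{\itemsep}{0em}
\item The edges of $S$ are parallel, and $Z$ is their common set $F(e)$.
\item The sets $F(e)$ for $e\in S$ have equal size and form a sunflower with kernel $Z$, and $Z$ contains no tail of an edge of $S$.
\end{enumerate}
In both cases $Z$ contains the common head, and all edges of $S$ require the same statuses on $Z$. The \emph{petals} $F(e)\setminus Z$ are pairwise disjoint and have equal size.

For each vertex $v$ and color $c$, consider the edges with head $v$ that have $c$ in their lists. Before making any random choices, split these edges into groups and a set of at most $h$ \emph{loose} edges, as follows. First remove groups of kind (i) until every parallel class has fewer than $\ell$ edges. If more than $h$ edges remain, then they have more than $\kappa\cdot\kappa!\,(\ell+\kappa)^\kappa$ distinct tails. Edges with head $v$ and distinct tails $y,y'$ have distinct sets $F(\cdot)$, since equality would force both $y\in\Out(y')$ and $y'\in\Out(y)$. By Lemma~\ref{lem:sunflower}, some $\ell+\kappa$ of these sets have equal size and form a sunflower. At most $\kappa$ of the corresponding tails lie in its kernel, so we obtain a group of kind (ii). Remove it and repeat.

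\medskip\noindent\emph{Weights.}
We now define a random weight $w_c(e)\ge0$ for each edge $e$ and each $c\in L(e)$. Fix $v$ and $c$. Weights that are not specified below are zero.

Let $S$ be one of the groups for $v$ and $c$, with kernel $Z$, and fix an edge $e_S\in S$. Let $\cE_S$ be the event that
\begin{itemize}\setlength{\itemsep}{0em}
\item all vertices of $F(e_S)$ have the same label $K$,
\item $M_K$ contains an edge of $S$, and
\item no vertex of $Z$ is marked.
\end{itemize}
Suppose that $\cE_S$ occurs, and let $e'$ be the edge of $S$ in $M_K$. No other edge of $M_K$ has an endpoint in $F(e')\supseteq Z$. Hence the vertices of $Z$ have the statuses required by $e'$, and so by every edge of $S$.

Call $e\in S$ \emph{ready} if each vertex of its petal is marked with the status that $e$ requires of it. The edges of $S$ are ready independently of each other and of $\cE_S$, each with the same probability $\pi\ge\theta^{\kappa-1}$. Note that $\pi\ell\ge\theta^{-6}$. If $\cE_S$ occurs and at least $\pi\ell/2$ edges of $S$ are ready, divide a total weight of $1$ equally among the ready edges.

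For a loose edge $e$, put $w_c(e)=1/h$ if every vertex of $F(e)$ is marked with the status that $e$ requires of it.

\begin{clm}\label{clm:weights}
The weights have the following properties.
\begin{enumerate}[(1)]\setlength{\itemsep}{0em}
\item If $w_c(e)>0$, then $e$ is available in $c$.
\item For each $v$ and $c$, the weights $w_c(e)$ of the edges with head $v$ sum to at most $1$.
\item We have $w_c(e)\le2\theta^6$ and $\mathbb E\,w_c(e)\ge(1-C_0\theta)/\chi$.
\end{enumerate}
\end{clm}

\begin{proof}
Item (1) follows from the discussion above. The events $\cE_S$ for the different groups at $v$ are disjoint, because the matching attached to the label of $v$ has at most one edge at $v$. Each of these events requires $v$ to be unmarked, whereas a loose edge gets weight only if $v$ is marked. This gives (2).

The upper bound in (3) holds because $\pi\ell\ge\theta^{-6}$ and $h\ge\ell\ge\theta^{-6}$. For the lower bound, suppose first that $e$ lies in a group $S$. By Lemma~\ref{lem:label},
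\[
\Pr(\cE_S)\ge(1-2\kappa^2\theta)\cdot\frac{\ell}{\chi}\cdot(1-3\kappa\theta).
\]
By Lemma~\ref{lem:chernoff}, at least $\pi\ell/2$ edges of $S$ are ready with probability at least $1-\exp(-\pi\ell/8)\ge1-\theta$. By symmetry, all $\ell$ edges of $S$ have the same expected weight. This weight is therefore at least $(1-C_0\theta)/\chi$.

Suppose now that $e$ is loose. Since $h=O(\theta^{-(\kappa+1)(\kappa+5)})$, we have
\[
\mathbb E\,w_c(e)\ge\theta^\kappa/h=\Omega\big(\theta^{(\kappa+1)(\kappa+6)-1}\big)=\Omega\big(1/(\theta\Delta)\big).
\]
For large $\Delta$ this is at least $1/\Delta\ge1/\chi$.
\end{proof}

\noindent\emph{The coloring.}
Let $W(e)=\sum_{c\in L(e)}w_c(e)$. The terms of this sum are independent and lie in $[0,2\theta^6]$. Its mean $\mu$ is at least $(1+3C_0\theta)(1-C_0\theta)\ge1+\theta$. By Lemma~\ref{lem:chernoff},
\[
\Pr(W(e)<1)\le\exp\Big(-\frac{(\mu-1)^2}{4\theta^6\mu}\Big)\le\exp(-\theta^{-4}/8).
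\]
If $e$ has head $v$, then $W(e)$ is determined by the marks of the vertices within distance $2$ of $v$, together with the clocks and matchings of the pieces that contain such a vertex. So edges whose heads are at distance more than $\rho+4$ depend on disjoint sets of choices. Each event $W(e)<1$ is therefore mutually independent of all but at most
\[
\Delta^{\rho+6}=\exp\big(O(\theta^{-2}\log^2\Delta)\big)=\exp\big(o(\theta^{-4})\big)
\]
others. By Lemma~\ref{lem:lll}, there is an outcome in which $W(e)\ge1$ for every edge $e$. Fix such an outcome.

Let $Y$ be a set of edges with the same head. Their weights sum to at least $|Y|$, and each color contributes at most $1$ to this sum. So at least $|Y|$ colors give positive weight to some edge of $Y$. By Hall's Theorem, for each vertex $v$ we can give the edges with head $v$ distinct colors, so that each edge $e$ gets a color of $L(e)$ in which it is available. By Claim~\ref{clm:avail}, the result is a strong edge-coloring.
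\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
Let $M$ be a matching of $G$. The graph with vertex set $M$ in which conflicting edges are adjacent is a minor of $G$, so its fractional chromatic number is at most $f$. Hence $\scif\le f\chi'(G)$, where $\chi'(G)$ is the chromatic index. We have $\chi'(G)\le\Delta+1$ for simple graphs by Vizing's Theorem, and $\chi'(G)\le3\Delta/2$ for multigraphs by Shannon's Theorem. Now apply Theorem~\ref{thm:main}.

For sharpness, take $H\in\cG$ and attach $\Delta-\Delta(H)$ pendant edges to each of its vertices. In a strong edge-coloring of the resulting graph $G$, adjacent vertices of $H$ see disjoint sets of colors on these pendant edges. So $\sci\ge(\Delta-\Delta(H))\chi_f(H)$, where $\chi_f$ denotes the fractional chromatic number.

Finally, $f=4$ for planar graphs by the Four Color Theorem, and $f\le2t-2$ for $K_t$-minor-free graphs by a theorem of Reed and Seymour \cite{RS}.
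\end{proof}

\section{Strong List Edge-Coloring of Graphs of Large Girth}\label{sec:girth}

In this section we prove Theorem~\ref{thm:girth}. The two configurations that we reduce, a long caterpillar and three caterpillars meeting at a vertex, are taken from \cite{DeO}. So is the idea of applying Theorem~\ref{thm:cn} to a caterpillar. What is new is a way to find a nonzero coefficient for all $\Delta$. Put
\[
k=\Delta-1\ge2,\qquad N=2k+1=2\Delta-1 .
\]

\subsection{Eliminating Variables}

Let $I$ be the ideal generated by the $N$th powers of all variables. A polynomial lies outside $I$ exactly when it has a monomial with all exponents less than $N$. We say that $P$ \emph{reduces} to $P'$ by \emph{eliminating} a set $X$ of variables if $P'$ is obtained as follows: multiply $P$ by a polynomial in $X$, take the coefficient of a monomial in $X$ whose exponents are less than $N$, and add an element of $I$. In this case $P'\notin I$ implies $P\notin I$. A reduction stays valid if both sides are multiplied by a polynomial not involving $X$, or if some variables outside $X$ are set to zero.

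For disjoint sets of variables $X=\{x_1,\dots,x_n\}$ and $Y$, write
\[
V(X)=\prod_{a<b}(x_a-x_b),\qquad R(X,Y)=\prod_{x\in X,\ y\in Y}(x-y).
\]
If $P$ is symmetric in $X$, let $\langle P\rangle_X$ be the coefficient of $x_1^{N-1}x_2^{N-2}\cdots x_n^{N-n}$ in $V(X)P$.

We write $e_i$, $h_i$ and $s_\lambda$ for the elementary, complete and Schur symmetric polynomials, and $\lambda'$ for the conjugate of a partition $\lambda$. An $r\times w$ rectangle has $r$ rows and $w$ columns. We use the following facts from \cite[Chapter I]{Mac}.
\begin{itemize}\setlength{\itemsep}{0em}
\item If $\lambda$ has at most $n$ rows, then the lexicographically leading monomial of $s_\lambda(X)$ is $x_1^{\lambda_1}\cdots x_n^{\lambda_n}$. If it has more rows, then $s_\lambda(X)=0$.
\item (Pieri rule) The product $e_1s_\lambda$ is a sum of terms $s_\mu$ with $\mu\supseteq\lambda$.
\item (Branching rule) We have $s_\lambda(X\cup\{z\})=\sum_\mu s_\mu(X)z^{|\lambda|-|\mu|}$, summed over all $\mu$ with $\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for every $i$.
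\end{itemize}
If $|X|=n$, $|Q|=N-n$ and $\lambda$ has at most $n$ rows, then
\begin{equation}\label{eq:dual}
\big\langle s_\lambda(X)R(X,Q)\big\rangle_X=(-1)^{|\lambda|}s_{\lambda'}(Q).
\end{equation}
To see this, write $V(X)s_\lambda(X)=\det(x_a^{\lambda_b+n-b})$ and multiply row $a$ by $\prod_{y\in Q}(x_a-y)$. The coefficient in question is then $\det\big((-1)^{\lambda_b-b+a}e_{\lambda_b-b+a}(Q)\big)$, and the dual Jacobi--Trudi identity gives \eqref{eq:dual}.

Let $D$ and $D'$ be disjoint sets of $k$ variables. A \emph{state} on $(D,D')$ is a nonzero homogeneous polynomial
\[
\alpha=A(D)+B(D)\,e_1(D'),
\]
where $A$ and $B$ are symmetric and have degree at most $k+1$ in each variable. Its \emph{shapes} are the partitions that occur in the Schur expansions of $A$ and $B$. They have at most $k$ rows and at most $k+1$ columns. With a new variable $z$, define
\[
\alpha^*=\big\langle\alpha\,R(D,D'\cup\{z\})\big\rangle_D=A^*+B^*e_1(D').
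\]
By \eqref{eq:dual}, $A^*$ and $B^*$ arise from $A$ and $B$ by replacing each $s_\lambda(D)$ with $(-1)^{|\lambda|}s_{\lambda'}(D'\cup\{z\})$. In particular, $A^*=0$ only if $A=0$, and likewise for $B$. Let $\delta(\alpha)\le k$ be the degree of $\alpha^*$ in $z$.

\begin{lem}\label{lem:delta}
Every state $\alpha$ has $\alpha^*\ne0$. If all shapes of $\alpha$ contain the $r\times w$ rectangle, where $w\ge2$, then $\delta(\alpha)\ge r$. If $B=0$ and $\deg\alpha>0$, then $\delta(\alpha)\ge1$.
\end{lem}

\begin{proof}
If $B=0$, then $\alpha^*=A^*\ne0$, and $\delta(\alpha)$ is the largest number of rows of a shape. All assertions follow in this case.

Suppose that $B\ne0$. Take $y\in D'$, and let $\widetilde\alpha$ be obtained from $\alpha^*$ by exchanging $y$ and $z$. Since $A^*$ and $B^*$ are symmetric in $D'\cup\{z\}$,
\[
\alpha^*-\widetilde\alpha=(y-z)B^*\ne0 .
\]
So $\alpha^*\ne0$. Order the variables with $z$ first and $y$ second. The leading monomial of $(y-z)B^*$ begins $z^{\lambda'_1+1}y^{\lambda'_2}$ for some shape $\lambda$. Under the rectangle hypothesis, both of these exponents are at least $r$. But every monomial of $\alpha^*-\widetilde\alpha$ has exponent at most $\delta(\alpha)$ in $z$ or in $y$. Hence $\delta(\alpha)\ge r$.
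\end{proof}

The next lemma moves a state one step along a caterpillar.

\begin{lem}\label{lem:step}
Let $D,D',D''$ be disjoint sets of $k$ variables, let $x\in D$, and let $\alpha$ be a state on $(D,D')$ with $\delta=\delta(\alpha)$. By eliminating $D$, the polynomial
\[
V(D)V(D')R(D,D')R(\{x\},D'')\,\alpha
\]
reduces to $\pm V(D')\alpha^+$, where $\alpha^+$ is a state on $(D',D'')$ with these properties.
\begin{enumerate}[(1)]\setlength{\itemsep}{0em}
\item $\deg\alpha^+=\deg\alpha-\min\{\delta,k-1\}$.
\item If $\delta<k$, then $\alpha^+$ does not involve $D''$.
\item If all shapes of $\alpha$ contain the $r\times w$ rectangle, then all shapes of $\alpha^+$ contain the $(w-1)\times r$ rectangle.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\le j\le k$, put
\[
\Phi_j=\big\langle\alpha\,e_{k-j}(D)R(D,D')\big\rangle_D,\qquad
\Psi_j=\big\langle\alpha\,e_1(D)e_{k-j}(D)R(D,D')\big\rangle_D .
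\]
Then $\alpha^*=\sum_j(-z)^j\Phi_j$, so $\Phi_\delta\ne0$ and $\Phi_j=0$ for $j>\delta$. Each $\Phi_j$ and $\Psi_j$ is symmetric in $D'$ and has degree at most $k+1$ in each variable.

Write $D=\{x_1,\dots,x_{k-1},x\}$ in this order, and fix $j$. The polynomial $H=V(D)\,\alpha\,e_{k-j}(D)R(D,D')$ is antisymmetric in $D$. Let $H_i$ be its coefficient of $x_1^{2k}\cdots x_{k-1}^{k+2}x^i$. Antisymmetry gives $H_i=0$ for $k+2\le i\le2k$. We have $H_{k+1}=\Phi_j$ by definition. Also $H_k=\Psi_j$, because lowering any exponent of $x_1^{2k}\cdots x_{k-1}^{k+2}x^{k+1}$ other than the last creates a repeated exponent. So the coefficient of $x_1^{2k}\cdots x_{k-1}^{k+2}x^{2k}$ in $H\cdot R(\{x\},D'')$ is
\[
\sum_{i=0}^k(-1)^ie_i(D'')H_{k+i}=\Psi_j-\Phi_je_1(D'').
\]
Thus for each $j$ our polynomial reduces to $V(D')\big(\Psi_j-\Phi_je_1(D'')\big)$.

If $\delta=k$, take $j=k$ and
\begin{equation}\label{eq:top}
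\alpha^+=\Psi_k-\Phi_ke_1(D'').
\end{equation}
This is a state of degree $\deg\alpha-k+1$.

If $\delta<k$, take $j=\delta+1$, so that $\Phi_j=\Phi_k=0$. We claim that $V(D')\Psi_j\equiv V(D')\Phi_\delta$ modulo $I$. For $m\ge2$, the product $V(D\cup D')h_m(D\cup D')$ is the alternant with exponents $2k-1+m,2k-2,\dots,0$, and so it lies in $I$. Compare the coefficients of $u^i$ in the identity
\[
\prod_{y\in D}(1-yu)\cdot\sum_mh_m(D\cup D')u^m=\sum_mh_m(D')u^m .
\]
Since $V(D\cup D')=V(D)V(D')R(D,D')$, this shows that for $i\ge1$,
\[
V(D)V(D')R(D,D')\Big[\big(e_1(D)+e_1(D')\big)e_{i-1}(D)-e_i(D)+(-1)^ih_i(D')\Big]\in I .
\]
Take $i=k-j+1$, multiply by $\alpha$, and extract the coefficient that defines $\langle\cdot\rangle_D$. We get
\[
V(D')\big[\Psi_j+e_1(D')\Phi_j-\Phi_{j-1}+(-1)^ih_i(D')\Phi_k\big]\in I,
\]
which proves the claim. So we may take $\alpha^+=\Phi_\delta$, a state of degree $\deg\alpha-\delta$.

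It remains to check (3). Up to sign, $\Phi_j$ is the coefficient of $z^j$ in $A^*+B^*e_1(D')$. The same is true of $\Psi_j$, with $e_1A$ and $e_1B$ in place of $A$ and $B$. The Pieri rule preserves containment of a rectangle. Conjugation turns the $r\times w$ rectangle into the $w\times r$ rectangle, and the branching rule removes at most one of its rows.
\end{proof}

\subsection{Reducible Configurations}

Let $\ct(G)$ be the graph obtained from $G$ by deleting its leaves. A \emph{$t$-caterpillar} consists of a path $v_1\dots v_t$ of vertices that have degree $2$ in $\ct(G)$, together with their pendant edges. Its \emph{ends} are the other neighbors $v_0$ of $v_1$ and $v_{t+1}$ of $v_t$ in $\ct(G)$; these may coincide.

When extending a coloring, we may assume that the vertices $v_0,\dots,v_{t+1}$ have degree $\Delta$. Indeed, we can add temporary pendant edges, giving them arbitrary lists, or new colors if they are to be precolored. We regard colors as rational numbers and identify each uncolored edge with a variable.

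Let $x_i$ be the edge $v_iv_{i+1}$. For $1\le i\le t+1$, let $D_i$ be the set of the $k$ edges at $v_i$ other than $x_{i-1}$. Thus $x_i\in D_i$ for $i\le t$. Two of these edges conflict if both lie in $D_i\cup D_{i+1}$ for some $i$, or if one is $x_i$ and the other lies in $D_{i+2}$.

Suppose that all edges at $v_0$ are colored. Then each edge of $D_1$ must avoid $k+1$ colors, and each edge of $D_2$ must avoid the color of $x_0$. Multiply together the differences of all conflicting pairs that contain an uncolored edge. The part of top degree is obtained by replacing each color by $0$. By Theorem~\ref{thm:cn}, the coloring extends from lists of size $N$ if this part is not in $I$.

For $t\ge2$, the factors that come from the caterpillar multiply, up to sign, to
\[
T_t=e_k(D_1)^{k+1}\,e_k(D_2)\prod_{i=1}^tV(D_i)\prod_{i=1}^{t-1}R(D_i,D_{i+1})\,R(\{x_i\},D_{i+2}).
\]
Here we have left out the pairs between $D_t$ and $D_{t+1}$ and the pairs inside $D_{t+1}$. Define
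\[
a(t)=\lfloor k+5-t/2\rfloor .
\]

\begin{lem}\label{lem:thread}
Let $2\le t\le2k+9$. By eliminating $D_1,\dots,D_{t-1}$, the polynomial $T_t$ reduces to $\pm V(D_t)\alpha_t$, where $\alpha_t=A+Be_1(D_{t+1})$ is a state on $(D_t,D_{t+1})$. The shapes of $A$ have at most $a(t)$ rows, and those of $B$ have at most $a(t)-1$ rows. Moreover, $\alpha_{2k+9}$ is a constant.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:step} to $D_1,D_2,\dots,D_{t-1}$ in turn. The first state is $e_k(D_1)^{k+1}$, which is the Schur polynomial of the $k\times(k+1)$ rectangle. By \eqref{eq:dual}, it has $\delta=k$, $\Phi_k=\pm e_k(D_2)^k$ and $\Psi_k=0$. Using \eqref{eq:top} and the extra factor $e_k(D_2)$ in $T_t$, we obtain
\[
\alpha_2=\pm e_k(D_2)^{k+1}e_1(D_3).
\]
For $i\ge2$, let $\alpha_{i+1}=\alpha_i^+$.

For $2\le i\le2k+1$, put $r_i=\lfloor(2k+3-i)/2\rfloor$ and $w_i=\lceil(2k+3-i)/2\rceil$. Then $(r_2,w_2)=(k,k+1)$ and $(r_{i+1},w_{i+1})=(w_i-1,r_i)$. By Lemma~\ref{lem:step}(3), all shapes of $\alpha_i$ contain the $r_i\times w_i$ rectangle. For $i\le2k$ we have $w_i\ge2$, and so $\delta(\alpha_i)\ge r_i$ by Lemma~\ref{lem:delta}.

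Consider the excess $\deg\alpha_i-r_iw_i$, which equals $1$ for $i=2$. In step $i$, the area of the rectangle drops by $r_i$, and the degree drops by at least $\min\{r_i,k-1\}$. So the excess can increase only when $r_i=k$, that is, when $i\in\{2,3\}$, and then by at most $1$. Hence the excess never exceeds $3$. It follows that the shapes of $A$ in $\alpha_i$ have at most $r_i+3\le a(i)$ rows. The degree of $B$ is one less, so its shapes have at most $a(i)-1$ rows.

In particular, $\deg\alpha_{2k+1}\le4$. From then on the degree never increases, and while it is positive it drops at least once in every two steps. Indeed, if a step does not lower the degree, then $\delta=0$. The next state then has $B=0$ by Lemma~\ref{lem:step}(2), and so it has $\delta\ge1$ by Lemma~\ref{lem:delta}. Therefore, for $2k+1\le i\le2k+9$,
\[
\deg\alpha_i\le4-\lfloor(i-2k-1)/2\rfloor=a(i).
\]
This gives the remaining bounds on the rows, and $a(2k+9)=0$.
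\end{proof}

In the next two lemmas, $P$ denotes the set $D_t\setminus\{x_t\}$ of the $k-1$ pendant edges at $v_t$. Each edge has a list of size $N$.

\begin{lem}\label{lem:cat}
Suppose that $G$ contains a $t$-caterpillar with $t=2k+9$. Let $G'$ be obtained by deleting $v_2,\dots,v_{t-1}$ and the leaves adjacent to $v_1,\dots,v_t$. Then every strong edge-coloring of $G'$ from the lists extends to $G$.
\end{lem}

\begin{proof}
The graph $G'$ is an induced subgraph of $G$, so two of its edges conflict in $G$ only if they conflict in $G'$. The polynomial to be considered is $T_tR(P,D_{t+1})$, with $x_t$ and the variables of $D_{t+1}$ set to zero. By Lemma~\ref{lem:thread}, it reduces to a nonzero constant times $V(P)e_{k-1}(P)^{k+1}$. This has degree at most $2k-1$ in each variable, so it is not in $I$.
\end{proof}

\begin{lem}\label{lem:Y}
Let $u$ have degree $3$ in $\ct(G)$. Suppose that $u$ is the end $v_{t+1}$ of three disjoint caterpillars with $t=t_1,t_2,t_3$, whose other ends have degree at least $3$ in $\ct(G)$ and differ from $u$. Suppose also that
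\[
t_1,t_2,t_3\le2k+8\qquad\text{and}\qquad t_1+t_2+t_3\ge4k+29 .
\]
Let $G'$ be obtained by deleting $u$, the vertices $v_2,\dots,v_t$ of each caterpillar, and all leaves adjacent to $u$ or to the vertices $v_1,\dots,v_t$. Then every strong edge-coloring of $G'$ from the lists extends to $G$.
\end{lem}

\begin{proof}
The hypotheses give $t_j\ge13$ and $a(t_j)\ge1$ for each $j$. They also give $a(t_1)+a(t_2)+a(t_3)\le k+\frac12$. So this sum is at most $k$, and each $a(t_j)$ is less than $k$.

Again $G'$ is an induced subgraph. Let $U$ be the set of the $k+1$ edges at $u$. For each of the three caterpillars we have $D_{t+1}=U\setminus\{x_t\}$. The polynomial to be considered is $V(U)$ times the three factors $T_tR(P,D_{t+1})$, and these factors share no variables outside $U$. By Lemma~\ref{lem:thread}, each factor reduces to
\[
\pm V(D_t)R(P,D_{t+1})\,\alpha_t=\pm V(P)R(P,U)\,\alpha_t .
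\]

We next eliminate $P$. Put $Q=U\cup\{z\}$, so that $|P|+|Q|=N$. On Schur polynomials with at most $k-1$ rows, the map \eqref{eq:dual} agrees with the homomorphism of symmetric functions that sends each power sum $p_i$ to $-p_i(Q)$. Let $\lambda$ be a shape of $\alpha_t$. It has at most $k-1$ rows, and so does each term in the branching expansion of $s_\lambda(P\cup\{x_t\})$. The homomorphism sends $p_i(P\cup\{x_t\})$ to $x_t^i-p_i(Q)=-p_i(Q\setminus\{x_t\})$. Hence
\[
\big\langle s_\lambda(D_t)R(P,Q)\big\rangle_P=(-1)^{|\lambda|}s_{\lambda'}(D_{t+1}\cup\{z\}),
\qquad\text{and so}\qquad
\big\langle\alpha_tR(P,Q)\big\rangle_P=\alpha_t^* .
\]
Now $R(P,Q)=R(P,U)\sum_j(-z)^je_{k-1-j}(P)$. So $V(P)R(P,U)\alpha_t$ reduces, up to sign, to the coefficient of any chosen power of $z$ in $\alpha_t^*$. By Lemma~\ref{lem:delta}, one of these coefficients is nonzero. By the bounds on the rows in Lemma~\ref{lem:thread}, it has degree at most $a(t)$ in each variable.

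The whole polynomial thus reduces to a product of $V(U)$ and three nonzero polynomials. Its degree in each variable is at most $k+a(t_1)+a(t_2)+a(t_3)\le2k$, so it is not in $I$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:girth}}

\begin{proof}
A planar graph with girth at least $8\Delta+54$ has $\mad(G)<2+\frac1{2\Delta+13}$, so the second item follows from the first. For the first item, let $G$ be a counterexample with the fewest vertices, and fix lists of size $N$ from which it cannot be colored. Then $G$ is connected, it has girth at least $2k+10$, and $\mad(G)<2+\frac1{2k+15}$.

Let $H=\ct(G)$. Clearly $G$ has more than one edge, so $H$ is nonempty. Suppose that some vertex $v$ has degree at most $1$ in $H$. Then $v$ is adjacent to a leaf of $G$, and the edge to this leaf conflicts with at most $2\Delta-2$ others. We may delete the leaf, color the rest by minimality, and color this edge last, a contradiction. So $H$ has minimum degree at least $2$.

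By Lemma~\ref{lem:cat}, every caterpillar in $G$ has $t\le2k+8$. Together with the girth condition, this shows that every cycle of $H$ contains at least two vertices of degree at least $3$. So $H$ is the union of paths, each joining two distinct vertices of degree at least $3$ and having at most $2k+8$ internal vertices, all of degree $2$.

For a vertex $u$ of degree $d\ge3$ in $H$, let $\tau(u)$ be the total number of internal vertices on the $d$ such paths that end at $u$. If $d=3$, then $\tau(u)\le4k+28$ by Lemma~\ref{lem:Y}. If $d\ge4$, then $\tau(u)\le d(2k+8)$. In both cases,
\[
1+\frac{\tau(u)}2\le(d-2)(2k+15).
\]

Give each vertex of $H$ a charge equal to its degree. Let each vertex of degree at least $3$ send $\frac1{2(2k+15)}$ to every internal vertex of the paths that end at it. A vertex of degree $2$ finishes with charge $2+\frac1{2k+15}$. A vertex $u$ of degree $d\ge3$ finishes with
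\[
d-\frac{\tau(u)}{2(2k+15)}\ge2+\frac1{2k+15}.
\]
So $H$ has average degree at least $2+\frac1{2k+15}$, which contradicts the bound on $\mad(G)$.
\end{proof}

\end{document}
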